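# Rigidly moving vorticity in a planar container

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if a compactly supported, non-stationary Euler vorticity in a bounded simply connected domain keeps its shape during some time interval, then it rotates uniformly about a fixed point. Moreover, either the domain is a disc centred at that point, or the fluid is at rest near the wall. No regularity of the boundary is assumed, and the vorticity is only bounded. For uniform rotations we also treat multiply connected and unbounded domains.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. We consider distributional solutions of

$$\partial_t\omega+\operatorname{div}(u\omega)=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega \tag{1}$$

in a domain $D$. If $D$ is bounded and simply connected, $\psi$ is the Dirichlet Green potential of $\omega$.

**Previous results.** Uniformly rotating non-radial vortex patches exist in the disc [2, 7], and time-periodic patches exist in many other domains [7, 9]. Rigidity theorems such as [5, 6] fix the domain, either the plane or a disc, and restrict the angular velocity. To my knowledge, the best result on which domains allow rigid motion is due to Roulley [9, Theorem 1.1]:

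> If a bounded simply connected domain with real-analytic boundary contains a simply connected patch, compactly inside it, that rotates about the origin with constant angular velocity $\Omega\ne0$, then the domain is a disc centred at the origin.

The remark following that theorem leaves open the case of less regular boundaries. It also suggests that patches with holes may be allowed, and considers an extension to multiply connected domains unlikely.

**New results.** The first theorem removes the assumptions on the regularity of the boundary, on the vorticity profile, on the duration of the motion and, above all, on the form of the motion.

**Theorem 1.** *Let $D$ be a bounded simply connected domain and $I\ni0$ an open interval. Let $\omega_0\in L^\infty$ have compact support $K$. Let $(g_t)_{t\in I}$ be a continuous path of orientation-preserving isometries with $g_0=\mathrm{id}$ and $g_tK\subset D$. Suppose that $\omega(t)=\omega_0\circ g_t^{-1}$ is a non-stationary solution of (1).*

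*Then $\omega$ rotates with constant angular velocity about a fixed point $z_0$, and at least one of the following holds:*

*(a) $D$ is a disc centred at $z_0$;*

*(b) $u$ vanishes outside a closed disc centred at $z_0$ and contained in $D$.*

*If $\int\omega_0\neq0$, and in particular for every patch, then (a) holds.*

The last sentence follows from Stokes' theorem. Thus, in a non-circular simply connected container, a moving patch that stays away from the wall cannot keep its shape on any time interval. This applies to the patches of [7] and of [9, Theorem 1.3].

Both alternatives occur. Case (a) occurs by [2]. For (b), Enciso, Fernández and Ruiz [4, Theorem 1] construct non-radial uniformly rotating flows with compactly supported velocity. These solve (1) in any domain containing a sufficiently large disc.

The second theorem concerns an arbitrary domain $D\subset\mathbb C$. There, an *Euler flow* means a function $\psi\in C(\mathbb R\times\overline D)$ with the following properties:

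- $\psi(t,\cdot)$ is constant on each component of $\partial D$;
- $u=\nabla^\perp\psi$ is continuous on $\mathbb R\times D$;
- $\partial_tu+\operatorname{div}(u\otimes u)+\nabla\Pi=0$ for some distribution $\Pi$.

The circulations around holes are arbitrary, and nothing is assumed at infinity.

**Theorem 2.** *Let an Euler flow in a domain $D$ have vorticity $\omega_0(e^{-i\Omega t}z)$, where $\Omega\ne0$ and $0\neq\omega_0\in L^\infty$ has compact support $K$. Assume that $\widetilde K=\bigcup_\theta e^{i\theta}K$ lies in $D$.*

*(i) For each component of $\partial D$, either it lies on a circle centred at $0$, or $u\equiv0$ in the adjacent component of $D\setminus\widetilde K$.*

*(ii) Suppose $\omega_0=\mathbf 1_P$, where $P=\operatorname{int}\overline P$ is bounded by finitely many disjoint Jordan curves and is not invariant under all rotations about $0$. Then every component of $\partial D$ lies on a circle centred at $0$. In particular, if $D\ne\mathbb C$ and these components are Jordan curves, then $D$ is a centred disc, a centred annulus, or the exterior of a centred disc.*

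Circles of radius zero are allowed. So the natural analogue of Roulley's theorem does hold in multiply connected domains. An example in Section 3 shows that (ii) fails for patches with infinitely many components.

I do not treat general rigid motions in multiply connected domains, or vorticity that touches the wall.

**Method.** Comparing the flow at two times in the moving frame is an idea from [9]. For Theorem 1 it yields a differential equation that links the Riemann map of $D$ with the Cauchy transform of $\omega_0$. Each of these functions then continues the other analytically, as in Weierstrass's argument for functions with an algebraic addition theorem. If the motion has no fixed point, both functions turn out to be algebraic, and this leads to a contradiction.

## 2. An invariance lemma

**Lemma 3.** *Let $N$ be a connected open set and let $0\ne\omega_0\in L^\infty$ have compact support in $N$. Let $V\in W^{1,1}_{\rm loc}(N)$ be a divergence-free, locally log-Lipschitz field with $\operatorname{div}(\omega_0V)=0$.*

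*(i) The flow of $V$ preserves $\omega_0$ and its support.*

*(ii) If $V=\nabla h$ with $h$ harmonic, then $V=0$.*

*Proof.* Cut $V$ off outside a neighbourhood of the support. The continuity equation then has a unique bounded solution, namely the push-forward of the datum by the flow [3]. This gives (i).

For (ii), the measure $|\omega_0|\,dx$ is also invariant. Differentiating the integral of $h$ along the flow gives $\int|\omega_0||\nabla h|^2=0$. So the real-analytic field $\nabla h$ vanishes on a set of positive measure, hence everywhere. ∎

Velocity fields with bounded vorticity have the regularity required in the lemma.

## 3. Proof of Theorem 2

Let $(r,\theta)$ be polar coordinates.

**Part (i).** Let $N\Subset D$ be a component of a small $\varepsilon$-neighbourhood of $\widetilde K$. It is a centred disc or annulus. On $N$, put $v_t(\zeta)=e^{-i\Omega t}u(t,e^{i\Omega t}\zeta)$. Equation (1) says that
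$$\operatorname{div}\big(\omega_0(v_t-i\Omega\zeta)\big)=0.$$

The field $v_t-v_0$ is divergence-free and curl-free. Near a centred circle in $N\setminus\widetilde K$ we have $\partial_tu=-\nabla(\Pi+|u|^2/2)$, so the circulation on that circle is constant in time. Hence $v_t-v_0$ is the gradient of a harmonic function, and it vanishes by Lemma 3.

After subtracting a function of time from $\psi$, we therefore have $\psi(t,z)=\psi(0,e^{-i\Omega t}z)$ on $N$. Put $\tau=2\pi/|\Omega|$. The function $\psi(t+\tau,\cdot)-\psi(t,\cdot)$ is harmonic in $D$ and zero on $N$, so $\psi$ is $\tau$-periodic. Its Fourier coefficients
$$\psi_n=\frac1\tau\int_0^\tau\psi(t,\cdot)e^{in\Omega t}\,dt$$
are continuous on $\overline D$ and constant on each component of $\partial D$. The distribution $(\partial_\theta-in)\psi_n$ is harmonic in $D$ and zero on $N$. Hence it is zero in $D$.

Let $\gamma$ be a component of $\partial D$, let $\mathcal A$ be the component of $\mathbb C\setminus\widetilde K$ containing it, and put $G=\mathcal A\cap D$. The boundary of $\mathcal A$ consists of one or two circles lying in $D$. A path in $D$ between two points of $G$ can be rerouted along thin collars of these circles, so $G$ is connected. Also $\gamma\subset\overline G$.

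In $G$ the functions $\psi_n$ are harmonic, so
$$\psi_0=A_0+B_0\log r,\qquad \psi_n=(A_nr^n+B_nr^{-n})e^{in\theta}\quad(n\ne0).$$
Suppose $r$ is not constant on $\gamma$. Then $B_0\log r$ and $|A_nr^n+B_nr^{-n}|^2$ are constant on an interval of radii. This forces $B_0=0$ and $A_n=B_n=0$ for $n\ne0$. Thus $u\equiv0$ in $G$.

**Part (ii).** Suppose $u\equiv0$ in some such $G$. We show that $P$ is radial, working at time $0$.

Call the components of $D\setminus\partial P$ *cells*. The rerouting argument shows that each component of $\mathbb C\setminus\partial P$ contains exactly one cell. On each cell, $\omega_0$ is constant and $u$ is real-analytic. So $u=0$ on the cell containing $G$.

Suppose that on some cell
$$u=w(r)\,iz,\qquad w=\omega_0/2+\beta r^{-2},\qquad w\not\equiv\Omega .$$
Let $\gamma\subset\partial P$ be a curve bounding this cell. By Lemma 3, $\gamma$ is invariant under the flow of $u-i\Omega z$. This field equals $(w-\Omega)iz$ on $\gamma$.

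If the field is nonzero at some point of $\gamma$, then $\gamma$ contains the centred circle through that point. Otherwise $w=\Omega$ on $\gamma\setminus\{0\}$, and this equation determines $r$. In both cases $\gamma$ is a centred circle. Then $\partial_\theta\psi$ is harmonic across $\gamma$, so it vanishes in the next cell. There $u$ again has the form $w(r)iz$ with $w=\omega_0/2+\beta'r^{-2}$.

To iterate, we must exclude $w\equiv\Omega$ in the new cell. As $\Omega\ne0$, this would mean $w\equiv1/2$. But we start from $w=0$, cross successive circles either all outwards or all inwards, and have $0\le(r^2w)'\le r$. So $w<1/2$ on every circle reached.

By induction, all the curves of $\partial P$ are centred circles. ∎

**Example.** Fix $0<\Omega<1/2$, $r_1>0$ and $r_3>r_2=r_1/\sqrt{1-2\Omega}$. Let $\psi^0$ be the radial stream function with vorticity $1$ for $r_1<r<r_2$, vorticity $2\Omega$ for $r_2<r<r_3$, and vorticity $0$ elsewhere. Its velocity vanishes for $r<r_1$ and equals $i\Omega z$ for $r_2<r<r_3$.

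By Vitali's covering theorem, the annulus $r_2<r<r_3$ is filled, up to a null set, by disjoint discs $B(z_j,\rho_j)$. Let $\psi^j$ be radial about $z_j$, supported in $\overline{B(z_j,\rho_j)}$, with
$$\Delta\psi^j=\mathbf 1_{B(z_j,\sqrt{2\Omega}\rho_j)}-2\Omega\,\mathbf 1_{B(z_j,\rho_j)} .$$
Then $\psi=\sum_{j\ge0}\psi^j$ has vorticity $\mathbf 1_P$, where $P$ is a non-radial open set. On each component of $P$, the relative velocity $\nabla^\perp\psi-i\Omega z$ is circular about the centre of that component. So $P$ rotates uniformly in any large centred disc. It still does so after an arbitrary obstacle is placed in $B(0,r_1)$.

## 4. Theorem 1: the basic equations

Throughout, "generic $t$" means all $t$ outside a countable set.

### 4.1. The motion is analytic

If $\omega_0$ is radial about some point, replace $g_t$ by the translation that has the same effect on that point, and let $\mathcal G$ be the translation group. Otherwise let $\mathcal G$ be the group of all rigid motions. In both cases no nonzero field in the Lie algebra of $\mathcal G$ annihilates $\omega_0$.

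So there are polynomials $p_j$ such that the functions $\int(p_j\circ g)\,\omega_0$ are analytic coordinates on $\mathcal G$ near the identity. By (1),
$$\frac d{dt}\int p_j\,\omega(t)=\int\omega(t)\,u\cdot\nabla p_j.$$
The right side is an analytic function of $g_t$. Indeed, the logarithmic part of the Green function is invariant under rigid motions, and the regular part is analytic. Hence $g_t$ solves an analytic ODE near $t=0$. The same holds near every time, so $g_t$ is analytic on $I$.

Write
$$g_t\zeta=\lambda(t)\zeta+a(t),\qquad \Omega=\dot\lambda/(i\lambda),\qquad b=\dot a/\lambda .$$
The velocity field of the motion is $Y_t(\zeta)=i\Omega\zeta+b$ in the moving frame, and $X(t,z)=i\Omega(z-a)+\dot a$ in the fixed frame.

Call the motion *uniform* if $\Omega$ and $b$ are constant. Then $g_t$ is a one-parameter group and $X$ is independent of $t$. Every motion, uniform or not, has one of three types.

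- **R.** All the $g_t$ fix a common point, which we take as the origin. Then $X=i\Omega(t)z$ and $b=0$.
- **T.** All the $g_t$ are translations, so $\Omega\equiv0$.
- **M.** Neither holds. Then $X=i\Omega(t)(z-c(t))$ with a non-constant centre $c(t)$.

In types T and M, the maps $t\mapsto g_t^{\pm1}z$ are non-constant for every $z$. In type R this holds for $z\neq0$.

By analyticity we may shrink $I$ and move the origin of time. We extend $\lambda$ and $a$ holomorphically to a small disc $\mathcal T\subset\mathbb C$ centred at $0$. We may assume that each of $\Omega,\dot\Omega$ is either identically zero or zero-free in $\mathcal T$, and that $b$ is zero-free in type T.

### 4.2. The complex potential

Let $\Phi:D\to\mathbb D$ be a Riemann map, with $\Phi(0)=0$ if the type is R and $0\in D$. Put $f=\Phi^{-1}$ and $D_r=f(\{|\xi|\le r\})$. We use three variables, related by
$$z=f(\xi),\qquad \zeta=g_t^{-1}z .$$
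Choose $r_1<r_0<1$ with $K\subset\operatorname{int}D_{r_1}$, and shrink $\mathcal T$ so that $g_tD_{r_1}\subset \operatorname{int}D_{r_0}$. Let $\mathbb A=\{r_0<|\xi|<1/r_0\}$. Define
$$C(\zeta)=\frac1{2\pi i}\int\frac{\omega_0(y)}{\zeta-y}\,dy\qquad(\zeta\notin D_{r_1}),$$
$$W(t,\xi)=\frac1{2\pi i}\int\log\frac{\xi-\Phi(g_ty)}{1-\xi\,\overline{\Phi(g_{\bar t}y)}}\;\omega_0(y)\,dy ,$$
where $dy$ is area measure. For real $t$, $\operatorname{Im}W=-\psi$.

The partial derivatives $W_t$ and $W_\xi$ are single-valued and holomorphic on $\mathcal T\times\mathbb A$. For any function $Q$, put
$$Q^*(t,\xi)=\overline{Q(\bar t,1/\bar\xi)}.$$
Then $W^*=W$ up to an additive constant.

The quotient $(\Phi(z)-\Phi(z'))/(z-z')$ has no zeros on $D\times D$. Therefore
$$W=\Lambda(\zeta)+H(t,z),\qquad \Lambda'=C,\qquad H\text{ holomorphic on }\mathcal T\times D .$$
Let $h_t(\zeta)=H(t,g_t\zeta)$ on $\operatorname{int}D_{r_1}$.

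### 4.3. The structure equation

For real $t$, let $v_t=\bar\lambda\,u(t,g_t\,\cdot)$. Then $v_t-v_0=\overline{h_t'-h_0'}$, and (1) reads $\operatorname{div}(\omega_0(v_t-Y_t))=0$. Setting
$$k_t=h_t-h_0-\overline{(b(t)-b(0))}\,\zeta,$$
we obtain
$$\operatorname{div}\Big(\omega_0\big[\overline{k_t'}-i(\Omega(t)-\Omega(0))\zeta\big]\Big)=0 .$$

Note that $\overline{k_t'}=\nabla\operatorname{Re}k_t$. If $\Omega$ is constant, Lemma 3 shows that $k_t$ is constant, and we put $\Theta=0$.

Otherwise, fix $t_1$ with $\Omega(t_1)\ne\Omega(0)$ and put $\Theta=k_{t_1}/(\Omega(t_1)-\Omega(0))$. Lemma 3 then applies to $k_t-(\Omega(t)-\Omega(0))\Theta$. In both cases,
$$h_t=h_0+(\Omega(t)-\Omega(0))\,\Theta+(b^*(t)-b^*(0))\,\zeta+e(t). \tag{2}$$
This identity extends to all $t\in\mathcal T$.

*If $\Omega$ is non-constant, then $\Theta$ is not affine.* Otherwise $\overline{\Theta'}-i\zeta$ would be a nonzero rigid field annihilating $\omega_0$.

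**The case $C\equiv0$.** By Cauchy's formula, $\omega_0$ annihilates all functions holomorphic near $D_{r_1}$, and also their conjugates. Thus $H_z=0$, and (2) shows that the motion is uniform.

The velocity $u(0)$ is then the whole-plane Biot–Savart field. It vanishes on the unbounded component $E$ of $\mathbb C\setminus K$. By Lemma 3, $E$ is invariant under the flow of $u(0)-Y_0$, hence under the flow of $Y_0$. So the motion is a rotation, and $E$ is the exterior of a closed disc about its centre. This disc lies in $D$, because its boundary lies in $K$ and $D$ is simply connected. This is alternative (b).

**From now on $C\not\equiv0$.** Put
$$L=\partial_t+m\,\partial_\xi,\qquad m=X(t,f)/f' .$$
Then $L\zeta=0$, so $LW=LH=(\partial_th_t)(\zeta)$.

If $\Omega$ is constant, differentiating (2) gives
$$LW=\alpha(t)f+\beta(t),\qquad \alpha=\dot b^*/\lambda . \tag{3}$$
In all cases, differentiating twice gives
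$$L^2W-\kappa(t)LW=\alpha_1(t)f+\beta_1(t). \tag{4}$$
Here $\kappa=\ddot\Omega/\dot\Omega$ if $\Omega$ is non-constant, and $\kappa=0$ otherwise. Since $LW=LH$, both identities extend to $\mathcal T\times\mathbb D$. If the motion is uniform or of type R, the terms containing $f$ on the right are absent.

Define
$$\widetilde L=\partial_t+\widetilde m\,\partial_\xi,\qquad \widetilde m=-\xi^2m^*=\big(X(t,f)\big)^*/(f^*)'.$$
Then $(LQ)^*=\widetilde LQ^*$. Hence $W$ also satisfies the *reflected equations* (3\*) and (4\*). These are obtained by replacing $L$ by $\widetilde L$ and starring $f$ and the coefficients.

### 4.4. A degenerate case

Put $\sigma=\partial_t(W_{\xi\xi}/W_\xi)$. This is well defined, since $C\not\equiv0$ implies $W_\xi\not\equiv0$.

**Lemma 4.** *If $\sigma\equiv0$, then the type is R, $0\in D$, and $C=\Gamma/(2\pi i\zeta)$ with $\Gamma\ne0$.*

*Proof.* We have $W_\xi(t,\cdot)=k(t)W_\xi(0,\cdot)$. The factor $k$ is real for real $t$, because $i\xi W_\xi$ is real on $\partial\mathbb D$. The moments
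$$\mu_n(t)=\int z^n\omega(t)=\oint f^nW_\xi\,d\xi$$
therefore satisfy $\mu_n(t)=k(t)\mu_n(0)$.

Let $n$ be the least index with $\mu_n(0)\ne0$. Then $\mu_n(t)=\lambda^n\mu_n(0)$. So $k=\lambda^n$ is real and unimodular, which gives $k\equiv1$. The next moment gives
$$\mu_{n+1}(0)=\lambda\,\mu_{n+1}(0)+(n+1)\,a\,\mu_n(0).$$
So every $g_t$ fixes the point $\mu_{n+1}(0)/((n+1)\mu_n(0))$.

With this point as the origin, $\lambda^j\mu_j(0)=\mu_j(0)$. Hence $\mu_j(0)=0$ for all $j\ge1$, which gives the formula for $C$. Its pole must lie in $D_{r_1}$. ∎

## 5. Boundary regularity and uniform motions

Define
$$F=\begin{cases}X(0,f)/f'&\text{if the motion is uniform or of type R},\\ f&\text{otherwise.}\end{cases}$$
In the first case, $m$ equals $F$ times a zero-free function of $t$. Write $\mathcal M(O)$ for the field of meromorphic functions on a domain $O$.

**Lemma 5.** *Assume $\sigma\not\equiv0$. Let $J\subset\mathcal T$ be a disc, and let $O\supset\mathbb A$ be a domain in the Riemann sphere. Suppose $W_t$ and $W_\xi$ extend meromorphically to $J\times O$. Then $F$ and $F^*$ are algebraic over $\mathcal M(O)$.*

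*Proof.* The reflected equations have the same form as (3) and (4), so it suffices to treat $F$. All coefficients below are meromorphic on $J\times O$, and at the end we evaluate them at generic $t\in J$.

*Uniform motion.* Equation (3) gives $F=(\beta-W_t)/W_\xi$.

*Non-uniform, type T.* Equation (3) gives
$$1/f'=(\alpha f+\beta-W_t)/(bW_\xi),\qquad \alpha\not\equiv0.$$
Differentiate in $t$. The result is a linear equation for $f$ with leading coefficient $\partial_t(\alpha/(bW_\xi))$. This coefficient is nonzero because $\sigma\not\equiv0$.

For the remaining cases, write (4) as
$$m^2W_{\xi\xi}+(Lm)W_\xi+m(2W_{t\xi}-\kappa W_\xi)+W_{tt}-\kappa W_t=\alpha_1f+\beta_1 .$$

*Type R.* Dividing by $W_\xi$ and by a function of $t$ gives
$$FF'+\frac{W_{\xi\xi}}{W_\xi}F^2+A_1F+A_0=0.$$
Its $t$-derivative is a quadratic equation for $F$ with leading coefficient $\sigma$.

*Type M.* Put $y=1/f'$, so that $m=Xy$ and $Lm=(LX)y+X^2yy'$. Both $X$ and $LX$ are affine in $f$. Dividing by $X^2W_\xi$ gives
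$$yy'+\frac{W_{\xi\xi}}{W_\xi}\,y^2+\frac{A_1(f)y+A_0(f)}{(f-c)^2}=0,\qquad\deg A_j\le1 .$$
Differentiate in $t$ and divide by $\sigma$:
$$y^2+\frac{B_1(f)y+B_0(f)}{(f-c(t))^3}=0,\qquad \deg B_j\le2 . \tag{5}$$
Use (5) at two generic times with different values of $c$, and suppose that $f$ is transcendental over $\mathbb K=\mathcal M(O)$. The minimal polynomial of $y$ over $\mathbb K(f)$ is a monic factor of both quadratics.

Its coefficients are rational functions of the indeterminate $f$. They have no finite pole, since at each finite place one of the two monic quadratics has regular coefficients. They vanish at $f=\infty$, since both roots of (5) do. So they are zero, and $y=0$. This is absurd. ∎

Assume $\sigma\not\equiv0$ and take $O=\mathbb A$. By Lemma 5, $F$ extends holomorphically across $\partial\mathbb D$ outside a finite set. Enlarging this set, we conclude that $f$ extends holomorphically, with $f'\neq0$, across each of the finitely many remaining arcs. In the first case of the definition of $F$, this follows from the linear ODE $f'=X(0,f)/F$.

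We call these arcs *regular*. Near a regular arc, both $f$ and $f^*$ are defined, and both the original and the reflected equations hold. For real $t$, the identity $m=\widetilde m$ on the arc means that $X(t,\cdot)$ is tangent to its image under $f$.

**Lemma 6.** *Assume $\sigma\not\equiv0$, and let the type be R or T. If $m\equiv\widetilde m$ near every regular arc, then the type is R and $D$ is a disc centred at $0$.*

*Proof.* The image of each regular arc lies in a single orbit of $X(0,\cdot)$. These orbits are concentric circles or parallel lines.

An orbit that meets $D$ without being contained in it contains a path in $D$ that ends on $\partial D$. The map $\Phi$ sends such a path to a path ending at a point of $\partial\mathbb D$. Paths with distinct endpoints give distinct points [8, Proposition 2.14]. There are finitely many regular arcs and finitely many other points of $\partial\mathbb D$. So there are only finitely many such orbits.

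For lines, this contradicts the boundedness of $D$. For circles, it shows that $D$ contains centred circles with radii tending to $\sup_D|z|$. Since $D$ is simply connected, it is a centred disc. ∎

**Proposition 7.** *If the motion is uniform, then it is a rotation and $D$ is a disc about its centre.*

*Proof.* If $\sigma\equiv0$, Lemma 4 gives $W=\frac\Gamma{2\pi i}\log\xi$ up to a constant. Then (3) says that $f/(\xi f')$ is constant, so $f$ is linear.

If $\sigma\not\equiv0$, subtract (3\*) from (3) near a regular arc:
$$(m-\widetilde m)W_\xi=\beta(t)-\beta^*(t).$$
The factor $m-\widetilde m$ is independent of $t$. If it were not identically zero, we would get $\sigma\equiv0$. So Lemma 6 applies. ∎

It remains to exclude non-uniform motions.

## 6. Continuation of the Cauchy transform

**Proposition 8.** *Suppose the motion is non-uniform. In types T and M, the function $C$ is rational. In type R, $0\in D$ and $C$ extends holomorphically to $\mathbb C\setminus\{0\}$.*

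By Lemma 4 we may assume $\sigma\not\equiv0$. The proof has three steps.

### Step 1. An equation for $C$

Near a regular arc, put
$$\nu=\widetilde L\zeta=(\widetilde m-m)f'/\lambda .$$
There is a regular arc with $\nu\not\equiv0$:

- In type M every regular arc works, since an arc cannot lie on circles with different centres $c(t)$.
- In type T this follows from Lemma 6.
- In type R it also follows from Lemma 6. Indeed, in a centred disc $h_t'$ would be independent of $t$, contrary to (2) and the fact that $\Theta$ is not affine.

Work on the inner side of such an arc. Let $\mathcal F$ be the field generated by the holomorphic functions on $\mathcal T\times\mathbb D$ together with $F^*$ and its derivatives. It is stable under $L$ and $\widetilde L$. We have
$$\widetilde LW=\nu\,C(\zeta)+\widetilde LH.$$

If $\Omega$ is constant, then (3\*) gives
$$C(\zeta)\in\mathcal F. \tag{6}$$
If $\Omega$ is non-constant, then (4\*) gives
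$$C'(\zeta)+p\,C(\zeta)=q,\qquad p=\frac{\widetilde L\nu-\kappa\nu}{\nu^2},\qquad q\in\mathcal F. \tag{7}$$
Applying $L$ to (7) yields $(Lp)\,C(\zeta)=Lq$. So (6) also holds whenever $Lp\not\equiv0$.

### Step 2. In type M, (6) holds near some regular arc

We may assume that $\Omega$ is non-constant. Suppose, for a contradiction, that $Lp\equiv0$ near every regular arc.

Fix an arc, and work near a point $(t,\xi)$ with $t$ real, $|\xi|=1$ and $\nu\ne0$. There $\zeta$ and $\eta=\zeta^*$ are local coordinates, with
$$\widetilde L=\nu\,\partial_\zeta,\qquad L=\nu^*\partial_\eta.$$
Regard $\Omega$ as a function of $(\zeta,\eta)$. Then $\nu\Omega_\zeta=\dot\Omega$. Applying $\widetilde L$ to this identity gives $p=-\Omega_{\zeta\zeta}/\Omega_\zeta$.

Our assumption is thus $\partial_\zeta\partial_\eta\log\Omega_\zeta=0$. By reflection, $\partial_\zeta\partial_\eta\log\Omega_\eta=0$ as well. Hence
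$$N(\zeta)\,\Omega_\zeta=N_1(\eta)\,\Omega_\eta$$
for some zero-free holomorphic germs $N,N_1$. (This is Saint-Robert's criterion from nomography.)

It follows that $\Omega$ is a function of $\int d\zeta/N+\int d\eta/N_1$. So $N\Omega_\zeta$ depends only on $t$, and $\nu$ is $N(\zeta)$ times a zero-free function of $t$.

Write $f^*=S(z)$, so that $S(z)=\bar z$ on the boundary arc, and put $y=1/S'(z)$. Then $\lambda\nu=-i\Omega\,[(z-c)+(S-c^*)y]$. Therefore
$$(z-c(t))+(S(z)-c^*(t))\,y(z)=k(t)\,N(g_t^{-1}z),\qquad k(t)\neq0. \tag{8}$$

*The germ $N$ is a polynomial.* By (8), the functions $N\circ g_t^{-1}$ lie in the span of $1$, $y$ and $z+Sy$. So at each $t$, their $t$-derivatives of orders $0,\dots,3$ are linearly dependent.

Now $\partial_t\zeta=-i\Omega(\zeta-\gamma(t))$, where $\gamma(t)=g_t^{-1}c(t)$. The function $\gamma$ is non-constant, because $\dot c=\lambda\dot\gamma$. The linear dependence is therefore an ODE for $N$ of some order $j\le3$. Its leading coefficient is $(\zeta-\gamma(t))^j$, and the coefficient of $N^{(l)}$ is a polynomial of degree at most $l$.

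Take two times with different values of $\gamma$, and a base point off the line through these two values. Every ray from the base point misses one of them. So $N$ continues along every ray and is entire. The ODE has at worst a regular singularity at infinity, so $N$ grows polynomially. This proves the claim.

Using (8) at two real times with different $c$, we see that $y$ and $Sy$ are polynomials. Thus $S$ is rational. Since $z\mapsto\overline{S(z)}$ is an involution, $S$ has degree one, and the boundary arc lies on a circle or a line (cf. [1]).

*Circle.* Choose coordinates in which the circle is $|z|=R$. The left side of (8) is then $c^*z^2/R^2-c$, and its two zeros have midpoint $0$. So $g_t$ sends the midpoint of the zeros of $N$ to $0$ for all $t$. This is impossible in type M.

*Line.* Choose coordinates in which the line is the real axis. The left side of (8) is then $2z-c-c^*$. So if $\zeta_0$ is the zero of $N$, the point $x=g_t\zeta_0$ stays on the line for all real $t$.

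Use $\arg\lambda$ as the time variable. Then $x'=i(x-c)$, so $x+x''=c-ic'$. Since $x''$ is parallel to the line, the point $c-ic'$ lies on the line. This point does not depend on the arc.

Hence the images of all regular arcs lie on lines through one common point. The function $f$ is bounded and algebraic over $\mathcal M(\mathbb A)$, so it is continuous on $\overline{\mathbb D}$. Therefore $\partial D$ lies in finitely many concurrent lines. Then $D$ contains one of the unbounded sectors between these lines, a contradiction.

### Step 3. Continuation

We use (6) in types T and M, and (7) in type R.

Let $r\in[0,r_1]$ be minimal such that $C$ extends to $\mathbb C\setminus D_r$, meromorphically in types T and M and holomorphically in type R. Let $z_1\in\partial D_r$ be a point that is not fixed by the motion. We show that $C$ extends across $z_1$ in the same sense.

The holomorphic map $s\mapsto g_s^{-1}z_1$ is open. So there is an arbitrarily small *complex* $s$ with $z_1\notin g_sD_r$. Choose $r'>r$ close to $r$ with $z_1\notin g_sD_{r'}$.

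Since $\Phi\circ g_s\circ f$ is close to the identity, the set $Q=\Phi(g_sD_{r'})$ is a compact convex subset of $\{|\xi|<r_0\}$. Put
$$O=\{|\xi|<1/r_0\}\setminus Q .$$
For $t$ in a small disc $J$ around $s$, we have $g_tD_r\subset g_sD_{r'}$. The formula $W=\Lambda(\zeta)+H$ then shows that $W_t$ and $W_\xi$ are meromorphic on $J\times O$.

By Lemma 5, there is a closed discrete set $Z\subset O$ such that $F^*$ continues holomorphically along every path in $O\setminus Z$. In type R, $\nu$ is a zero-free function of $t$ times a function of $\xi$. In that case we enlarge $Z$, independently of $t$, so that all continuations of $p$ and $q$ in $(O\cap\mathbb D)\setminus Z$ are holomorphic.

By convexity, some ray from $\Phi(z_1)$ misses $Q$ and meets $\{|\xi|\le r\}$ only at its initial point. Follow this ray into $\mathbb A$. Then continue within $\mathbb A\cap\mathbb D$ to a point near the chosen arc, where (6) or (7) holds.

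For small $t$, the image of this path under $\Phi\circ g_t\circ f$ still lies in $O\cap\mathbb D$. Along the image, $\zeta$ stays outside $D_r$, except at the initial point $\Phi(g_tz_1)$, where $\zeta=z_1$.

Take $t$ small and generic, so that $\Phi(g_tz_1)\notin Z$ and the denominator in (6) is not identically zero in $\xi$. Continue (6) or (7) backwards along the image path, with small detours around $Z$.

- Identity (6) expresses $C$ as a function meromorphic near $z_1$.
- Identity (7) is a linear ODE for $C$ with coefficients holomorphic near $z_1$.

In either case $C$ extends across $z_1$, as claimed.

If $r>0$, then no point of $\partial D_r$ is fixed, by our normalisation of $\Phi$. So $C$ extends across all of $\partial D_r$, contradicting minimality. Hence $r=0$, and $C$ also extends across $f(0)$ unless this point is fixed.

Finally, $C(\infty)=0$ and $C\not\equiv0$. So $C$ is rational in types T and M. In type R it cannot be entire, so $f(0)$ is the fixed point $0$. ∎

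## 7. Non-uniform motions do not occur

### 7.1. Types T and M

Here $\sigma\not\equiv0$ by Lemma 4. By Proposition 8, $C$ is rational, with a nonempty set of poles $\Sigma\subset D_{r_1}$. So $W_t$ and $W_\xi$ are meromorphic on $\mathcal T\times\mathbb D$ and, by reflection, on $\mathcal T\times\widehat{\mathbb C}$. Lemma 5 shows that $f$ is an algebraic function.

From now on $t$ is real. Put $U_t(z)=W_\xi(t,\Phi(z))\Phi'(z)$. This is an algebraic function. Its finite branch points lie in the finite set $\mathcal B$ of finite branch points of $\Phi$. By (2), the functions $V_t=\lambda\,U_t\circ g_t$ satisfy
$$V_t=V_0+(\Omega(t)-\Omega(0))\,\Theta'+\overline{b(t)-b(0)} . \tag{9}$$

Given $t$, choose generic times $t_1,t_2$. Then $V_t$ is a linear combination of $V_{t_1}$, $V_{t_2}$ and $1$. Also, the sets $g_{t_j}^{-1}\mathcal B$ are disjoint from $g_t^{-1}\mathcal B$. So $V_t$ has no finite branch points, and is rational.

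Hence $U_t$ and $\Theta'$ are rational. By (9), there is a finite set $\Sigma'$ such that the finite poles of $U_t$ lie in $g_t\Sigma'$ for every $t$.

The differential $W_\xi\,d\xi$ has poles only at the points of $\Phi(g_t\Sigma)$ and their reflections in $\partial\mathbb D$. All these points move with $t$. For generic $t$ they therefore avoid the finitely many values that the branches of $\Phi$ take at $z=\infty$. For such $t$, the differential $U_t\,dz$ is regular at infinity, so $V_t(\infty)=0$. Now (9) gives
$$b(t)=b_0+b_1\Omega(t) \tag{10}$$
for some constants $b_0,b_1$.

If $\Omega$ is constant, the motion is uniform, contrary to assumption. So the type is M and $\Omega$ is non-constant.

The rational functions $U_t/U_0$ are real on $\partial D$, apart from their poles. They are not all constant, since $\sigma\not\equiv0$. By Lüroth's theorem, they generate a field $\mathbb C(\rho)$ with $\rho$ rational. After composing $\rho$ with a Möbius map, we may write $\rho=P/Q$ in lowest terms, with $P$ monic of degree $n>\deg Q$. Fix $\zeta_1\in\Sigma$.

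**Case $n=1$.** Then $z$ is a rational expression in functions that are real on $\partial D$. So $\bar z$ equals a rational function of $z$ on $\partial D$. As in Step 2 above, this function has degree one. Hence $D$ is a disc $B(z_0,R)$.

The function $U_t$ has a pole at the inverse point of $g_t\zeta_1$ with respect to $\partial D$. For some $\zeta_2\in\Sigma'$, this inverse point equals $g_t\zeta_2$ for uncountably many $t$, and hence for all $t$.

With $d=|g_t\zeta_1-z_0|<R$, we get $R^2/d-d=|\zeta_1-\zeta_2|$. So $d$ is constant. Then $z_0$ is the image under every $g_t$ of one fixed affine combination of $\zeta_1$ and $\zeta_2$. This is impossible in type M.

**Case $n\ge2$.** Put $\tau(t)=\rho(g_t\zeta_1)$. For generic $t$, the fibre $\rho^{-1}(\tau(t))$ consists of $n$ distinct finite points, none of which is a zero or a pole of $U_0$.

The function $U_t/U_0\in\mathbb C(\rho)$ has a pole at $g_t\zeta_1$, and therefore at every point of this fibre. So the fibre lies in $g_t\Sigma'$. By finiteness of $\Sigma'$ and analyticity, there are fixed points $\zeta_1,\dots,\zeta_n$ of the moving frame such that
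$$P(z)-\tau(t)Q(z)=\prod_{j=1}^n(z-g_t\zeta_j).$$

Let $\zeta_0$ be the mean of the $\zeta_j$, and put $x=g_t\zeta_0$. On the right, the coefficient of $z^{n-1}$ is $-nx$. The coefficient of $z^{n-2}$ is $\binom n2x^2$ plus a constant multiple of $\lambda^2$. Both coefficients are affine in $\tau$, and $x$ is non-constant. Eliminating $\tau$ gives
$$(x-x_0)^2=A\lambda^2+B$$
with constants $x_0$, $B$ and $A\ne0$.

If $B=0$, then $g_t(\zeta_0\pm\sqrt A)\equiv x_0$ for one choice of sign. This is impossible in type M.

If $B\ne0$, put $v=dx/d\lambda$. By (10),
$$v=\frac{Y_t(\zeta_0)}{i\Omega}=\zeta_0-ib_1-\frac{ib_0}{\Omega(t)},$$
so $v$ stays on a straight line. On the other hand $v=A\lambda/(x-x_0)$, which gives
$$A(A-v^2)=Bv^2\lambda^{-2}.$$
Thus $v$ is non-constant, and $|A|\,|A-v^2|=|B|\,|v|^2$ holds on a segment. It therefore holds on the whole line.

Letting $v\to\infty$ gives $|A|=|B|$. The equation then becomes $2\operatorname{Re}(\bar Av^2)=|A|^2$. This is a non-degenerate hyperbola, which contains no line. We have reached a contradiction.

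### 7.2. Type R

Here $\Omega$ is non-constant, so $\Theta$ is non-constant. By Proposition 8, $0\in D$ and $C$ is holomorphic on $\mathbb C\setminus\{0\}$.

*The functions $h_0$ and $\Theta$ are entire.* Use $\lambda$ as the parameter in place of $t$. For $h$ holomorphic in $D$ and $\lambda$ near $1$, Cauchy's theorem gives
$$\int h(\lambda y)\,\omega_0(y)\,dy=\lambda^{-1}\oint_{|z|=\varepsilon}h(z)\,C(z/\lambda)\,dz .$$
The right side is holomorphic in $\lambda\in\mathbb C\setminus\{0\}$. Apply this to the integrals that define $H_z$, using the conjugate formula for the reflected term. It follows that $H_z$ extends holomorphically to $(\lambda,z)\in(\mathbb C\setminus\{0\})\times D$.

By (2),
$$\lambda H_z(\lambda,\lambda\zeta)=h_0'(\zeta)+(\Omega-\Omega|_{t=0})\,\Theta'(\zeta).$$
Compare Taylor coefficients at $\zeta=0$. Since $\Theta'\not\equiv0$, the function $\Omega$ extends to a non-constant holomorphic function of $\lambda\ne0$, and the identity persists as an identity of power series.

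The left side converges for $|\zeta|<\operatorname{dist}(0,\partial D)/|\lambda|$. Taking two arbitrarily small values of $\lambda$ with different values of $\Omega$ proves the claim.

Consequently, for real $t$, the function $\Psi=\operatorname{Im}W$ extends from the part of $D$ near $\partial D$ to a harmonic function of $z\in\mathbb C\setminus\{0\}$. It is analytic in $t$, vanishes on $\partial D$, and satisfies
$$(\partial_t+\Omega\,\partial_\theta)\Psi=\dot\Omega\,\operatorname{Im}\Theta(z/\lambda)+\operatorname{Im}\dot e(t). \tag{11}$$

Let $E$ be the unbounded component of $\mathbb C\setminus\overline D$. Let $z_1\in\partial E$ be a point where $|z|$ attains its maximum or its minimum on $\partial E$. We claim that $\partial_\theta\Psi(t,z_1)=0$.

This is clear if $\nabla\Psi(t,z_1)=0$. Otherwise the zero set of $\Psi(t,\cdot)$ near $z_1$ is a smooth arc, and it contains $\partial D$ locally. Since $z_1\in\overline D\cap\overline E$, one side of the arc lies in $D$ and the other in $E$. So the arc lies in $\partial E$. By extremality it is tangent at $z_1$ to the centred circle, and the claim follows.

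Also $\partial_t\Psi(t,z_1)=0$. By (11), the value $\operatorname{Im}\Theta(z_1/\lambda)$ is therefore the same for all such extremal points $z_1$. By analyticity this holds for every $\lambda$ with $|\lambda|=1$.

If $|z|$ is constant on $\partial E$, then $\partial E$ is a circle on which $\operatorname{Im}\Theta$ is constant. Otherwise $\operatorname{Im}\Theta$ has the same maximum on two distinct concentric circles. In both cases the maximum principle forces $\Theta$ to be constant, a contradiction.

Hence the motion is uniform. Proposition 7 gives alternative (a) when $C\not\equiv0$, and Section 4.3 gave alternative (b) when $C\equiv0$. This proves Theorem 1. ∎
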